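\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Om}{\mathcal O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ida}{\mathfrak a}
\newcommand{\idp}{\mathfrak p}

\begin{document}

\title[A short proof of the Hecke and Sturm bounds]
{A short proof of the Hecke and Sturm bounds for Hilbert modular forms
over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil and Pacetti gave an explicit finite set of Fourier
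coefficients which detects whether a Hilbert modular form over a real
quadratic field is zero, or zero modulo a prime. Their bounds depend on
an auxiliary level $n$, which they find through the classification of
Hilbert modular surfaces. We replace this step, and its transfer to
positive characteristic, by one elementary argument. An exceptional
curve at level $3$ or $4$ would meet the cusp resolutions in an odd
number of points greater than one, and the action of the covering group
on these points rules this out. The bounds follow with $n=3$ for every
real quadratic field, except that $n=4$ is used modulo primes above $3$.
\end{abstract}

\maketitle

\section*{Introduction}

An identity or a congruence between two elliptic modular forms can be
verified on a known number of Fourier coefficients. In level one the
precise statement is the following.

\begin{thm*}[Hecke \cite{Hecke}, Sturm \cite{Sturm}]
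Let $f=\sum a_mq^m$ be a modular form of weight $2k$ for $\SL_2(\ZZ)$.
If $a_m=0$ for $m\le k/6$, then $f=0$. If the $a_m$ are integers of a
number field and lie in a prime ideal $\idp$ for $m\le k/6$, then they
all lie in $\idp$.
\end{thm*}

Let $K$ be a real quadratic field of discriminant $D$, and let
$\Gamma=\Gamma(\Om_K,\ida)$ be one of its Hilbert modular groups, with
cusps $c_1=\infty,c_2,\dots,c_h$. The resolution of $c_i$ is described
by a cycle of integers $b_{i,j}\ge2$. Put
\[
\sigma_i=\sum_j(b_{i,j}-2),\qquad \sigma=\sigma_1+\dots+\sigma_h .
\]
Burgos Gil and Pacetti \cite[Theorems 4.1 and 5.4]{BP} proved that a
form of parallel weight $2k$ for $\Gamma$ is zero if it has order at
least $s$ at every cusp and at least $a+s$ at $c_{i_0}$, where
\begin{equation}\label{eq:BP}
a>\frac{4kn\,\zeta_K(-1)}{\sigma_{i_0}}-s\,\frac{\sigma}{\sigma_{i_0}} .
\end{equation}
They also proved the corresponding statement modulo primes
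$\idp\nmid nD$, for $n\geq3$. In both theorems the surface of level one
is assumed not to be rational, and $n$ has to be chosen so that the
surface of level $n$ is minimal and of general type. We give a shorter
proof, which needs neither assumption.

\begin{thm*}
For every $K$ and every $\ida$, the bound \eqref{eq:BP} holds with $n=3$
over $\CC$ and modulo every prime $\idp\nmid 3D$. It holds with $n=4$
modulo the primes $\idp\nmid D$ above $3$.
\end{thm*}

The precise statements are Theorems \ref{thm:hecke} and \ref{thm:sturm},
and Theorem \ref{thm:general} covers all weights and levels. The bound
increases with $n$, and in \cite{BP} a prime above $3$ forces $n\ge4$,
so the bounds of \cite{BP} follow (see also Remark \ref{rem:small}).

From \cite{BP} we keep the idea of intersecting the divisor of the form
with the canonical divisor at level $n$. Once that divisor is known to
be nef, this takes a few lines. The difficulty is to find a level where
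it is nef, over $\CC$ and modulo $\idp$. For this, \cite{BP} starts from
the classification of Hilbert modular surfaces. A criterion of van der
Geer then allows any $n\ge\sqrt{3\sigma}$. The value $n=3$ is reached
under a conjecture on the canonical divisor, known in many cases, by
examining the Hirzebruch--Zagier curves $F_1,F_2,F_3,F_4,F_9$ and the
elliptic points on them. The rational surfaces need a separate
treatment, and minimality is carried to characteristic $p$ by results of
Katsura and Ueno \cite{KU}.

All of these steps are replaced here by Theorem \ref{thm:nef}, whose
proof takes less than a page and does not depend on the characteristic.
We quote only the foundations of the subject: the cusp resolution, the
automorphic line bundles and the volume formula, the Eisenstein series
of weight $2$ and, for congruences, the integral model with its
$q$-expansion principle. No result of \cite{BP} is used.

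The study of an exceptional curve through its translates under the
covering group goes back to van der Geer \cite{vdG79},
\cite[Chapter VII]{vdG}, who proved minimality for large principal
level. Other results for large level are due to Freitag \cite{Freitag}
and Zhao \cite{Zhao}. What lets us reach the levels $3$ and $4$ is the
parity of the number of boundary points on the curve, combined with a
count of fixed points.

The first two sections collect the background on surfaces and on forms.
The third excludes exceptional curves. The Hecke bound is deduced in the
fourth section and the Sturm bound in the fifth. The sixth passes to
congruence subgroups, and the last gives examples, one of which shows
that the constant $3$ cannot be lowered.

\section{Hilbert modular surfaces}

\subsection{Notation}
Let $\ida$ be a fractional ideal of $K$. The group
$\Gamma=\Gamma(\Om_K,\ida)$ is the image in $\PSL_2(K)$ of the matrices
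of determinant one in the order
$\left(\begin{smallmatrix}\Om_K&\ida^{-1}\\ \ida&\Om_K
\end{smallmatrix}\right)$.
It acts on $\HH^2$ through the two real embeddings $x\mapsto x$ and
$x\mapsto x'$ of $K$. Let $\Gamma(n)$ be the image of the matrices
congruent to $1$ modulo $n$ in this order, and put
\[
\Gc=\Gamma/\Gamma(n),\qquad d=|\Gc|.
\]
Then $d$ divides $|\SL_2(\Om_K/n\Om_K)|$. We assume $n\ge3$, so that
$\Gamma(n)$ acts freely. Let $Y$ be the smooth projective surface
obtained from $\Gamma(n)\backslash\HH^2$ by adding the cusps and
resolving them minimally. Let $S=S_1+\dots+S_h$ be its reduced boundary,
where $S_i$ is the part above $c_i$. The group $\Gc$ acts on $Y$ and
preserves each $S_i$.

For a lattice $M\subset K$, we write $M^\vee$ for its dual under the
trace and $M_+$ for its totally positive elements. We put
$q^\xi=\exp(2\pi i(\xi z_1+\xi'z_2))$ and $\zeta_n=\exp(2\pi i/n)$.

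\subsection{The cusp resolution}\label{sec:cusps}
We use Hirzebruch's resolution, as presented in
\cite[Chapter II]{vdG}. Move $c_i$ to infinity by an element of
$\SL_2(K)$. Its stabilizers in $\Gamma$ and $\Gamma(n)$ become
$M\rtimes V$ and $nM\rtimes V_n$. Here $M$ is a fractional ideal acting
by translations, $V$ is the group of squares of units, and $V_n$ is the
group of squares of units congruent to $1$ modulo $n$.

Let $A_j$, $j\in\ZZ$, be the successive lattice points on the boundary
of the convex hull of $M_+\subset\RR^2$. Two consecutive ones form a
basis of $M$, and $A_{j-1}+A_{j+1}=b_{i,j}A_j$ with $b_{i,j}\ge2$. The
group $V$ acts freely on the $A_j$ by shifting the index. If $J_i$ is a
set of indices representing the orbits, then
$\sigma_i=\sum_{j\in J_i}(b_{i,j}-2)$. This number is positive, since a
quadrant contains no line.

The corresponding cusp of level $n$ is resolved by a cycle of smooth
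rational curves $E_j$, indexed by the $A_j$ modulo $V_n$, with
$E_j^2=-b_{i,j}$. (The cycle has at least two components, because $V_n$
acts trivially on $M/nM$.) To the basis $A_j,A_{j+1}$ belongs a chart
with coordinates $(u,v)$, in which $E_j=\{u=0\}$, $E_{j+1}=\{v=0\}$ and
\begin{equation}\label{eq:chart}
q^\xi=u^{n\Tr(\xi A_j)}\,v^{n\Tr(\xi A_{j+1})}
\qquad(\xi\in(nM)^\vee).
\end{equation}
The stabilizer of $E_j$ in $\Gc$ is $M/nM$. By \eqref{eq:chart}, the
translation by $xA_j+yA_{j+1}$ acts as
$(u,v)\mapsto(\zeta_n^xu,\zeta_n^yv)$. Adjunction gives
$K_Y\cdot E_j=b_{i,j}-2$ for the canonical divisor $K_Y$. Attaching to
$E_j$ the translation by $A_j$, we obtain the following property.

\begin{enumerate}
\item[(A)] Every component $E$ of $S$ satisfies $K_Y\cdot E\ge0$, and
has an associated element $t_E\in\Gc$ of order $n$, represented by a
unipotent matrix. At each point of $E$ there are formal coordinates in
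which
\[
E=\{u=0\},\qquad t_E(u,v)=(\zeta_nu,v),
\]
and in which the other branch of $S$, if there is one, is $\{v=0\}$. If
the point is not a node of $S$, its stabilizer in $\Gc$ is generated by
$t_E$.
\end{enumerate}

The components of $S_i$ form one $\Gc$-orbit for each $j\in J_i$, and
each orbit has $d/n^2$ elements. Hence
\begin{equation}\label{eq:KS}
K_Y\cdot S_i=d\,\sigma_i/n^2 .
\end{equation}

\section{Hilbert modular forms}

Let $k_1\equiv k_2\pmod 2$. For
$\gamma=\left(\begin{smallmatrix}*&*\\x&y\end{smallmatrix}\right)
\in\SL_2(K)$ and a function $G$ on $\HH^2$, put
\[
(G|\gamma)(z)=(xz_1+y)^{-k_1}(x'z_2+y')^{-k_2}G(\gamma z).
\]
A modular form of weight $(k_1,k_2)$ for a congruence subgroup
$\Gamma'\subset\Gamma$ is a holomorphic $G$ with $G|\gamma=G$ for all
$\gamma\in\Gamma'$. Parallel weight $2k$ means $k_1=k_2=2k$. At a cusp
$c$ of $\Gamma'$ with translation lattice $M$, the form has an expansion
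$\sum a_\xi q^\xi$ over $\xi\in M^\vee_+\cup\{0\}$, and we set
\[
\ord_cG=\inf\{\Tr(\xi A)\;:\;a_\xi\ne0,\ A\in M_+\}.
\]
Every $A\in M_+$ is a non-negative integral combination of two
consecutive $A_j$, so it is enough to let $A$ run over the $A_j$. Thus
$\ord_cG$ is the least order of vanishing of $G$ along the curves
resolving $c$, which is the definition used in \cite{BP}. If
$\Gamma'=\Gamma$ and $c=c_i$, the set of $\xi$ with $a_\xi\neq0$ is
stable under $V$, so the indices $j\in J_i$ suffice.

Let $\omega_1,\omega_2$ be the classes on $Y$ of the canonical
extensions of the line bundles of weights $(1,0)$ and $(0,1)$, and put
$\omega=\omega_1+\omega_2$. A form for $\Gamma(n)$ is a section of
$k_1\omega_1+k_2\omega_2$, given in the charts \eqref{eq:chart} by its
Fourier expansion. In particular, a non-zero form $G$ for $\Gamma$
satisfies
\begin{equation}\label{eq:div}
\operatorname{div}(G)\ge n\sum_i(\ord_{c_i}G)\,S_i .
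\end{equation}
We need two standard facts about these bundles
(\cite[Chapters II--IV]{vdG}, \cite{Mumford}). The first expresses that
forms of parallel weight $2$ are logarithmic $2$-forms, and that
$\omega$ is ample on the Baily--Borel compactification.

\begin{enumerate}
\item[(B)] There is a line bundle $\omega$ with $K_Y+S\sim2\omega$ and
with $\omega\cdot C>0$ for every irreducible curve $C\not\subset S$.
\end{enumerate}

The second is the proportionality theorem combined with Siegel's volume
formula:
\begin{equation}\label{eq:volume}
\omega_1\cdot S=\omega_2\cdot S=0,\qquad \omega_1^2=\omega_2^2=0,\qquad
\omega_1\cdot\omega_2=\tfrac12\,d\,\zeta_K(-1).
\end{equation}

\begin{lemma}\label{lem:six}
The surface $Y$ has the following property.
\begin{enumerate}
\item[(C)] The class $3K_Y$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=1+\sum_{\xi\ne0}a_\xi q^\xi$ be a holomorphic Eisenstein series
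of parallel weight $2$ for $\Gamma$ \cite[Chapter I, \S6]{vdG}. With
$\partial_i=\partial/\partial z_i$, form the bracket of Rankin--Cohen
type
\[
\Phi=f\,\partial_1\partial_2f-\partial_1f\,\partial_2f
=f^2\,\partial_1\partial_2\log f .
\]
The operator $\partial_1\partial_2$ annihilates the logarithm of an
automorphy factor. So, for $\gamma\in\SL_2(K)$, replacing $f$ by
$f|\gamma$ replaces $\Phi$ by $\Phi|\gamma$, taken in parallel weight
$6$. Hence $\Phi$ is a form of that weight for $\Gamma$, and it has no
constant term at any cusp. If $\xi\neq0$ has least trace among the
exponents with $a_\xi\ne0$, the coefficient of $q^\xi$ in $\Phi$ is
$(2\pi i)^2\xi\xi'a_\xi$, so $\Phi\ne0$. By \eqref{eq:div} the class
$6\omega-nS$ is effective, and hence so is $6\omega-3S\sim3K_Y$.
\end{proof}

\section{Exceptional curves}

We state the main step so that it applies both to $Y$ and to its
reductions.

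\begin{thm}\label{thm:nef}
Let $n$ be $3$ or $4$. Let $Y$ be a smooth projective surface over an
algebraically closed field in which $n$ is invertible. Suppose that
$\Gc=\Gamma/\Gamma(n)$ acts on $Y$ and preserves a simple normal
crossing divisor $S$, and that {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
Then $K_Y$ is nef.
\end{thm}

\begin{proof}
Suppose that $K_Y\cdot C<0$ for an irreducible curve $C$. Then
$C\not\subset S$ by (A), and $C^2<0$ by (C). Adjunction gives
$C\cong\PP^1$ and $C^2=K_Y\cdot C=-1$. If a translate $gC\ne C$ met $C$,
then $C+gC$ would be nef with $K_Y\cdot(C+gC)=-2$, contrary to (C).
Therefore every element of $\Gc$ which fixes a point of $C$ belongs to
the stabilizer $H$ of $C$. We study the action of $H$ on the finite set
$T=C\cap S$.

\smallskip
\noindent\emph{Step 1: $|T|$ is odd and at least $3$.}
Let $P\in T$ and let $E$ be a component of $S$ through $P$. Then
$t_E\in H$. If $C$ were tangent to $E$ at $P$, it would have a formal
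equation $u=\varphi(v)$ in the coordinates of (A). Invariance under
$t_E$ would give $\zeta_n\varphi=\varphi$, hence $\varphi=0$ and $C=E$.
So $C$ is transversal to every component of $S$. Its tangent line at $P$
is stable under $t_E$, so it is the line $v=0$. It follows that $P$ is
not a node of $S$, for otherwise $C$ would be tangent to the other
branch. Consequently
\[
|T|=S\cdot C=(2\omega-K_Y)\cdot C=2\,\omega\cdot C+1,
\]
and $\omega\cdot C>0$ by (B). From now on we write $t_P=t_E$, where $E$
is the only component of $S$ through $P$.

\smallskip
\noindent\emph{Step 2: a power $g\ne1$ of $t_P$ fixes no point of $T$
other than $P$.}
Suppose that $g$ also fixes $P'\in T$, with $P'\ne P$. By (A) it is a
power of $t_{P'}$. So it acts trivially on the tangent lines of $S$ at
$P$ and $P'$, and hence on the fibres of the conormal bundle of $C$ at
these points. This bundle is $\Om_{\PP^1}(1)$, whose sections are
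determined by their values at two points. Thus $g$ fixes every section,
and therefore is the identity on $C$. But $g$ acts on the tangent line
of $C$ at $P$ by a root of unity different from $1$.

\smallskip
\noindent\emph{Step 3: $|T|=1$.}
Let $n=3$ and $P\in T$. By Step 2, the $H$-orbit of $P$ has size $1$
modulo $3$, and any other orbit in $T$ has size divisible by $3$. As
this holds for every $P$, there is only one orbit. So $|T|$ divides $d$,
and $|T|\equiv1\pmod 6$ by Step 1. According as $3$ is split, inert or
ramified in $K$, the order of $\SL_2(\Om_K/3\Om_K)$ is
\[
2^6\cdot3^2,\qquad 2^4\cdot3^2\cdot5\qquad\text{or}\qquad 2^3\cdot3^4 .
\]
The only divisor of these numbers which is congruent to $1$ modulo $6$
is $1$.

Let $n=4$ and $P,P'\in T$. The square of a unipotent matrix is congruent
to $1$ modulo $2$, and two such matrices commute modulo $4$. So
$t_{P'}^2$ commutes with $t_P^2$, and it must fix $P$, the only fixed
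point of $t_P^2$ in $T$. By Step 2, $P=P'$.

In both cases $|T|=1$, which contradicts Step 1.
\end{proof}

\section{Hecke bound}

\begin{thm}[Hecke bound]\label{thm:hecke}
Every non-zero modular form $G$ of weight $(k_1,k_2)$ for
$\Gamma(\Om_K,\ida)$ satisfies
\[
\sum_{i=1}^h\sigma_i\ord_{c_i}G\le3(k_1+k_2)\,\zeta_K(-1).
\]
In particular, a form of parallel weight $2k$ is zero if it has order at
least $s$ at every cusp and at least $a+s$ at $c_{i_0}$, where $a$
satisfies \eqref{eq:BP} for some $n\ge3$.
\end{thm}

The following is the intersection computation of \cite[\S4]{BP},
written for any weight.

\begin{lemma}\label{lem:degree}
Suppose that $K_Y$ is nef. Let $\Delta$ be a divisor in the class
$k_1\omega_1+k_2\omega_2$ with $\Delta\ge n\sum_im_iS_i$. Then
$\sum_i\sigma_im_i\le n(k_1+k_2)\zeta_K(-1)$.
\end{lemma}

\begin{proof}
By (B), \eqref{eq:volume} and \eqref{eq:KS},
\[
(k_1+k_2)\,d\,\zeta_K(-1)=K_Y\cdot\Delta\ \ge\
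n\sum_im_i\,K_Y\cdot S_i=\frac dn\sum_i\sigma_im_i. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Take $n=3$. By Theorem \ref{thm:nef} and \eqref{eq:div}, Lemma
\ref{lem:degree} applies to $\Delta=\operatorname{div}(G)$ with
$m_i=\ord_{c_i}G$. For the last assertion, a non-zero form would give
$a\sigma_{i_0}+s\sigma\le12k\,\zeta_K(-1)$, contrary to \eqref{eq:BP}.
\end{proof}

\begin{remark}\label{rem:small}
The wording of \cite[Theorem 4.1]{BP} also admits $n<3$, should the
surface of that level be smooth, minimal and of general type. Then $K_Y$
is nef by hypothesis and only the computation of Lemma \ref{lem:degree}
is needed. It gives \eqref{eq:BP} in that case too: \eqref{eq:KS} and
\eqref{eq:div} are unchanged, and $\Delta\sim k(K_Y+S)$, where
$(K_Y+S)\cdot S=0$ and $(K_Y+S)^2=4d\,\zeta_K(-1)$
\cite[Chapter IV]{vdG}.
\end{remark}

\section{Sturm bound}

Let $L\subset\CC$ be a number field, $\idp$ a maximal ideal of its ring
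of integers, and $R$ the local ring at $\idp$. We quote the integral
theory from Rapoport \cite[\S\S5--6]{Rapoport} and Chai
\cite[Theorems 3.6 and 4.3]{Chai}; see \cite[\S2]{Diamond} for a recent
account of the compactifications.

\begin{thm}[Rapoport, Chai]\label{thm:model}
Let $n\ge3$, and suppose that $L$ contains $K$ and $\zeta_n$. In
{\rm(1)} and {\rm(2)}, suppose also that $\idp\nmid nD$.
\begin{enumerate}
\item The surface $Y$ has a smooth projective model $\Yc$ over $R$ with
geometrically irreducible fibres. The action of $\Gc$, the components of
$S$ and the bundles $\omega_1,\omega_2$ extend to $\Yc$. The formal
completion along the boundary, with its group action, is described by
the charts of \S\ref{sec:cusps} over $R$. Property {\rm(B)} holds on the
geometric fibres.
\item Let $G$ be a form for $\Gamma(n)$ whose Fourier coefficients at
infinity lie in $L$. Their $\idp$-adic valuations are bounded below. If
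the coefficients lie in $R$, then $G$ defines a section over $\Yc$,
given in the charts at infinity by its Fourier expansion.
\item The forms for $\Gamma(n)$ whose Fourier coefficients at infinity
lie in $L$ are stable under $G\mapsto G|\gamma$ for $\gamma\in\Gamma$.
\end{enumerate}
\end{thm}

From now on the $A_j$, $j\in J_1$, are those of the infinity cusp of
$\Gamma$, whose lattice is $\ida^{-1}$. If $G=\sum a_\xi q^\xi$ at
infinity, with all $a_\xi\in R$, put
\[
\ord_\idp G=\inf\{\Tr(\xi A_j)\;:\;a_\xi\notin\idp R,\ j\in J_1\}.
\]

\begin{thm}[Sturm bound]\label{thm:sturm}
Suppose that $\idp\nmid D$. Put $n=3$ if $\idp\nmid3$, and $n=4$
otherwise. Let $G$ be a modular form of weight $(k_1,k_2)$ for
$\Gamma(\Om_K,\ida)$ whose Fourier coefficients at infinity lie in $R$.
If they do not all lie in $\idp R$, then
\[
\sigma_1\ord_\idp G+\sum_{i=2}^h\sigma_i\ord_{c_i}G
\le n(k_1+k_2)\,\zeta_K(-1).
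\]
In particular, if $G$ has parallel weight $2k$ and order at least $s$ at
every cusp, and if $\ord_\idp G\ge a+s$ with $a$ as in \eqref{eq:BP} for
$i_0=1$, then all its coefficients lie in $\idp R$.
\end{thm}

\begin{proof}
Enlarging $L$ and choosing a prime above $\idp$, we may assume that $L$
contains $K$ and $\zeta_n$. Let $\overline Y$ be the geometric special
fibre of $\Yc$. It has properties (A) and (B) by Theorem
\ref{thm:model}(1), and property (C) by Lemma \ref{lem:six} and
semicontinuity. So $K_{\overline Y}$ is nef by Theorem \ref{thm:nef}.
The intersection numbers \eqref{eq:KS} and \eqref{eq:volume} are the
same on all fibres, so Lemma \ref{lem:degree} holds on $\overline Y$.

The section of $\Yc$ defined by $G$ is not identically zero on the
special fibre, because its expansion is not. Its divisor is therefore
the closure of its divisor on the generic fibre. Hence the restriction
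$\Delta$ of this divisor to $\overline Y$ is effective, is
$\Gc$-invariant and satisfies \eqref{eq:div}. By \eqref{eq:chart},
$\Delta$ has multiplicity at least $n\ord_\idp G$ along the curves
$E_j$, $j\in J_1$, at infinity. By invariance, the same is true along
every component of $S_1$. Now apply Lemma \ref{lem:degree} with
$m_1=\ord_\idp G$ and $m_i=\ord_{c_i}G$ for $i\ge2$.
\end{proof}

\section{General weights and levels}

Arbitrary weights are already included above. To change the level we
take the product over cosets, as in \cite{Sturm} and \cite[\S6]{BP}.

\begin{thm}\label{thm:general}
Let $\Gamma'\subset\Gamma(\Om_K,\ida)$ be a congruence subgroup of index
$\mu$, with translation lattice $\Lambda$ at infinity. Let
$G=\sum a_\xi q^\xi$ be a modular form of weight $(k_1,k_2)$ for
$\Gamma'$, with order at least $s\ge0$ at every cusp. Let $n\ge3$ and
\[
a>\frac{n\mu(k_1+k_2)\,\zeta_K(-1)}{\sigma_1}-s\,\frac{\sigma}{\sigma_1},
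\]
and consider the finite set
\[
\Sigma=\{\xi\in\Lambda^\vee_+\cup\{0\}\;:\;
\Tr(\xi A_j)<a+s\text{ for some }j\in J_1\}.
\]
\begin{enumerate}
\item If $a_\xi=0$ for all $\xi\in\Sigma$, then $G=0$.
\item Suppose that $\idp\nmid nD$ and that all $a_\xi$ lie in $R$. If
$a_\xi\in\idp R$ for all $\xi\in\Sigma$, then $a_\xi\in\idp R$ for all
$\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $G\ne0$, and write
\[
N=\prod_{\gamma\in\Gamma'\backslash\Gamma}G|\gamma=G\,G^*,
\]
where $G^*$ is the product over the non-trivial cosets. Then $N$ is a
non-zero form of weight $(\mu k_1,\mu k_2)$ for $\Gamma$.

We first check that $\ord_{c_i}N\ge s$ for every $i$. The lattice $M$ of
$c_i$ permutes the cosets. The stabilizer $M'$ of a coset is the
translation lattice of a cusp of $\Gamma'$, and its orbit contributes
$e=[M:M']$ factors to $N$, all translates of one another. For $A\in M_+$
we have $eA\in M'_+$. So every exponent $\xi$ of these $e$ factors
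satisfies $\Tr(\xi A)\ge s/e$. The exponents of the other factors
satisfy $\Tr(\xi A)\ge0$, and the claim follows.

In case (1), each exponent of $N$ at infinity is an exponent of $G$ plus
an element which is totally positive or zero. Thus
$\ord_{c_1}N\ge a+s$, contrary to Theorem \ref{thm:hecke}.

In case (2), suppose that $G$ is not zero modulo $\idp$. By Theorem
\ref{thm:model}(3), applied to a principal congruence subgroup of
$\Gamma'$, we may enlarge $L$ so that it contains the coefficients of
every $G|\gamma$. The elementary symmetric functions $e_r$ of the
$G|\gamma$ are forms for $\Gamma$. Their coefficients have bounded
denominators at $\idp$, by Theorem \ref{thm:model}(2). The same then
holds for
\[
G^*=\sum_{r=0}^{\mu-1}e_r\,(-G)^{\mu-1-r}.
\]
Choose $\lambda\in L^\times$ such that $\lambda G^*$ has coefficients in
$R$, not all in $\idp R$. By \eqref{eq:chart}, at a suitable level the
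expansions are power series in two variables, and power series over the
residue field form a domain. So $\lambda N=G\cdot\lambda G^*$ is not
zero modulo $\idp$. As in case (1), $\ord_\idp(\lambda N)\ge a+s$. This
contradicts Theorem \ref{thm:sturm}, since $n\ge4$ when $\idp\mid3$.
\end{proof}

\section{Examples}

Take $\ida=\Om_K$. Each field in the table has a single cusp, and the
last column is the bound of Theorem \ref{thm:hecke} for the order of a
non-zero form of parallel weight $2k$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$D$ & $\zeta_K(-1)$ & cycle & $\sigma$ & bound\\
\hline\hline
$5$  & $1/30$ & $(3)$         & $1$ & $2k/5$\\
$8$  & $1/12$ & $(4,2)$       & $2$ & $k/2$\\
$13$ & $1/6$  & $(5,2,2)$     & $3$ & $2k/3$\\
$17$ & $1/3$  & $(5,3,2,2,3)$ & $5$ & $4k/5$\\
$29$ & $1/2$  & $(7,2,2,2,2)$ & $5$ & $6k/5$\\
\hline
\end{tabular}
\end{center}

For $D=29$ this is the bound found in \cite[\S7]{BP}. The other four
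surfaces are rational, so they are outside the scope of
\cite[Theorem 4.1]{BP}. For $D=5$, the square of the product of the ten
even theta constants is a form of parallel weight $10$ and order $2$
\cite{Gundlach}. It gives equality, so no constant smaller than $3$
makes Theorem \ref{thm:hecke} true for all fields.

\end{document}
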